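\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{intro}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bt}{\mathbf t}
\newcommand{\dN}{\mathbb N}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}
\title[Thue--Morse along Piatetski-Shapiro sequences]
{A short proof of the normality of the Thue--Morse sequence along Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of M\"ullner and Spiegelhofer:
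for $1<c<3/2$, the Thue--Morse sequence along $\lfloor n^c\rfloor$ is normal, with a power saving in the error term.
The proof combines the Cauchy--Schwarz inequality with a count of close pairs among the points $(cn^{c-1},\,n^c\bmod Q)$ and an elementary bound for correlations of the Thue--Morse sequence.
It needs no Fourier analysis, discrepancy estimates or Bombieri--Vinogradov type theorem, and it yields an explicit exponent.
\end{abstract}
\maketitle

\section{Introduction}
Let $s(n)$ be the number of ones in the binary expansion of $n$.
Reducing $s(n)$ modulo $2$ gives the Thue--Morse sequence
\[\bt=\mathtt{0110100110010110}\ldots\]
This sequence is automatic, so it has only $O(L)$ factors of length $L$ (see~\cite{AS2003}).
It is thus far from being \emph{normal}, which would require each word in $\{0,1\}^L$ to occur with frequency $2^{-L}$.
Sparse subsequences behave differently: Drmota, Mauduit and Rivat~\cite{DMR2019}, building on~\cite{MR2009}, showed that $n\mapsto\bt_{n^2}$ is normal.

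Between the integers and the squares lie the \emph{Piatetski-Shapiro sequences} $\floor{n^c}$ with $1<c<2$.
The two letters have equal frequency in $n\mapsto\bt_{\floor{n^c}}$.
This was shown by Mauduit and Rivat~\cite{MR2005} for $c<7/5$, and by Spiegelhofer for $c\leq1.42$~\cite{S2014} and eventually for all $c<2$~\cite{S2020}.
Less is known about longer words.
Deshouillers, Drmota and Morgenbesser~\cite{DDM2012} treated words of length two for $c<10/9$, and Spiegelhofer~\cite{S2015} proved normality for $c<4/3$.
M\"ullner and Spiegelhofer~\cite[Theorem~1]{MS2017} reached $c<3/2$, with an error term $O(N^{1-\eta})$ for some $\eta>0$.
We know of no other proof of normality in this range.
Our aim is to give a much simpler one, which also supplies a value of $\eta$.

\begin{intro}\label{thm:main}
Assume that $1<c<3/2$ and that $L\geq1$ is an integer, and set
\[
\eta=\min\left\{\frac{3-2c}{16},\ \frac{c-1}{512L\log(256L)}\right\}.
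\]
There is a constant $C=C(c,L)$ such that
\[
\Bigl\lvert\,\bigl\lvert\bigl\{n<N:\bt_{\floor{(n+\ell)^c}}=\omega_\ell\text{ for }0\leq\ell<L\bigr\}\bigr\rvert-N/2^L\Bigr\rvert\leq CN^{1-\eta}
\]
for all $N\geq1$ and $\omega\in\{0,1\}^L$.
In particular, $n\mapsto\bt_{\floor{n^c}}$ is normal.
\end{intro}

As in~\cite{S2014,MS2017}, the starting point is that for small $k$ we usually have $\floor{(n+k)^c}=\floor{k\alpha+\beta}$, where $\alpha=cn^{c-1}$ and $\beta=n^c$.
M\"ullner and Spiegelhofer take the worst $\beta$ for each $\alpha$.
They therefore need a Bombieri--Vinogradov type theorem for $\bt$ on Beatty sequences.
Its proof uses two van der Corput steps, a Farey dissection, discrepancy bounds, the large sieve and a uniform estimate for discrete Fourier coefficients.

We average over $\beta$ instead.
By the carry argument of Mauduit and Rivat~\cite{MR2009}, $\beta$ essentially matters only modulo a power of two $Q$ slightly larger than $N^{c-1}$.
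The $N$ points $(\alpha,\beta\bmod Q)$ belonging to $N\leq n<2N$ then lie in a rectangle of area about $N^{2c-2}$, which is less than $N$ precisely when $c<3/2$.
The Mean Value Theorem shows that these points have no more close pairs than random points would have, up to a constant factor.
By the Cauchy--Schwarz inequality it then suffices to bound a mean square over the whole rectangle.
This leads to correlations of $\bt$ on full intervals, which are easy to handle.

The closest earlier argument is that of~\cite{S2015}, where $n$ is also sorted according to $cn^{c-1}$ and $n^c\bmod Q$.
There each class is counted asymptotically by exponential sums, which causes the restriction $c<4/3$.
The point of the present paper is that an upper bound in mean square is enough.
The general scheme of shifting, bounding multiplicities in mean square and passing to a complete moment is borrowed from Burgess's method for character sums~\cite{B62}, as presented in~\cite[Chapter~12]{IK2004}.
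We bypass, and do not reprove, the results of~\cite{MS2017} on the level of distribution of $\bt$.

\begin{notation}
We write $f(x)=x^c$ and
\[\tau(x)=(-1)^{s(\floor{x})}\qquad\text{for real }x\geq0.\]
The distance from $x$ to the nearest integer is $\norm{x}$, the residue $x\bmod Q$ is taken in $[0,Q)$, and $\nu_2(n)$ is the exponent of $2$ in a nonzero integer $n$.
The set $\dN$ contains $0$, and indices of summation or counting run through $\dN$.
Implied constants depend only on $c$ and $L$.
\end{notation}

\section{Auxiliary results and structure of the proof}\label{sec:results}
Theorem~\ref{thm:main} rests on two independent propositions.
The first one counts close pairs and has nothing to do with digits.

\begin{prop}\label{prp:spacing}
Let $1<c<2$, $N,Q\geq1$ and $0<\delta\leq1$.
The number of pairs of integers $N\leq n<n'<2N$ satisfying
\begin{equation}\label{eqn:close}
\abs{f'(n')-f'(n)}\leq\delta
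\qquad\text{and}\qquad
f(n')-f(n)\in[-\delta,\delta]+Q\dZ
\end{equation}
is $O\bigl(\delta^2N^{3-c}/Q\bigr)$.
\end{prop}

The second one is a correlation estimate and has nothing to do with $n^c$.

\begin{prop}\label{prp:correlation}
Let $m\geq1$ and $\lambda\geq0$ be integers, let $q\geq64m$ be a power of two, and set $D=q^\lambda$.
Assume that $k_0,\ldots,k_m\in\dN$ and that $k_i>k_0$ for $1\leq i\leq m$.
Then for all real $\beta\geq0$ we have
\[
\frac1{D^2}\int_0^D\Biggl\lvert\sum_{b<D}\prod_{i=0}^m\tau(b+k_i\alpha+\beta)\Biggr\rvert\dd\alpha
\leq\Bigl(1-\frac1q\Bigr)^\lambda.
\]
\end{prop}

Here $k_1,\ldots,k_m$ need not be distinct.
The bound does not depend on their size, and this uniformity is the source of the power saving in Theorem~\ref{thm:main}.
Related averages of correlations of $\bt$ were estimated by Konieczny~\cite{K2019} and by Baake and Coons~\cite{BC2024}.
Our proof uses the digit recursion for correlations, which goes back to Mahler~\cite{M27}.
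From~\cite[Section~7]{MS2017} (see also~\cite{DMR2019}) we take the idea of cancelling two terms of a recursion at each ``good'' digit position.
It is easier to carry out here, since there is no Fourier variable and since the digits of $(k_i-k_0)\alpha$ are exactly uniformly distributed when $\alpha$ is a real variable.

Section~\ref{sec:lemmas} contains two lemmas on $\tau$.
In Section~\ref{sec:reduction} we derive Theorem~\ref{thm:main} from the propositions, which are proved in Sections~\ref{sec:spacing} and~\ref{sec:correlation}.

\section{Lemmas}\label{sec:lemmas}
We use only the following two properties of the Thue--Morse sequence.

\begin{lem}\label{lem:digits}
Let $Q$ be a power of two, $j\in\dN$, $x\geq0$ a real number and $n\geq1$ an integer.
\begin{enumerate}[(i)]
\item We have $\tau(jQ+x)=\tau(j+x/Q)\,\tau(x\bmod Q)$. For $x<Q$ this equals $\tau(j)\tau(x)$.
\item We have $\tau(n)\tau(n-1)=-(-1)^{\nu_2(n)}$.
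\end{enumerate}
\end{lem}
\begin{proof}
For (i), split the binary expansion of $\floor{jQ+x}$ at position $\log_2Q$.
For (ii), note that $s(n-1)=s(n)-1+\nu_2(n)$.
\end{proof}

The next lemma provides the cancellation.

\begin{lem}\label{lem:cancel}
Let $p$ be a power of two and let $x_0,\ldots,x_m\geq0$ be real numbers such that $\floor{x_i}\not\equiv\floor{x_0}\bmod p$ for $1\leq i\leq m$.
Set $P(b)=\prod_{i=0}^m\tau(b+x_i)$.
There is an $e\in\{1,\ldots,4p\}$ such that $P(b)=-P(b-1)$ for all $b\in e+4p\dN$.
\end{lem}
\begin{proof}
We may replace each $x_i$ by $\floor{x_i}$.
Assume that $b\geq1$ and $p\mid b+x_0$.
For $i\geq1$ we have $p\nmid x_i-x_0$, and therefore $\nu_2(b+x_i)=\nu_2(x_i-x_0)$.
Lemma~\ref{lem:digits}(ii) gives
\[P(b)P(b-1)=\sigma\cdot(-1)^{\nu_2(b+x_0)}\]
with a sign $\sigma$ independent of $b$.
On the residue classes $b+x_0\equiv p$ and $b+x_0\equiv2p\bmod 4p$, the exponent equals $\nu_2(p)$ and $\nu_2(p)+1$ respectively.
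Hence $P(b)P(b-1)=-1$ throughout one of these two classes.
\end{proof}

\section{Reduction to Propositions~\ref{prp:spacing} and~\ref{prp:correlation}}\label{sec:reduction}
The word $\omega$ occurs at position $n$ if the product
\[2^{-L}\prod_{\ell<L}\bigl(1+(-1)^{\omega_\ell}\tau(f(n+\ell))\bigr)\]
equals $1$, and otherwise this product vanishes.
We expand it and split the range of $n$ dyadically.
It is then enough to prove, for each nonempty $A\subseteq\{0,\ldots,L-1\}$, all large integers $N$ and $N\leq N'\leq2N$, that
\begin{equation}\label{eqn:goal}
\sum_{N\leq n<N'}F(n)\ll N^{1-\eta},
\qquad\text{where}\quad
F(n)=\prod_{\ell\in A}\tau(f(n+\ell)).
\end{equation}

Let $q$ be the power of two in $[128L,256L)$.
Let $D=q^\lambda$ be the least power of $q$ such that $D\geq f'(2N)+1$, and let $K$ be the largest power of two such that $K^8\leq N^{3-2c}$.
We set
\[Q=K^2D\qquad\text{and}\qquad\delta=K^{-3}.\]
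Since $c<3/2$ and $N$ is large, we have $K\geq L$. Moreover,
\begin{equation}\label{eqn:sizes}
D\asymp N^{c-1},\qquad K^8D^2\ll N,\qquad 0<f''(x)\leq N^{-1/2}\leq K^{-4}\quad\text{for }x\geq N.
\end{equation}
Replacing $n$ by $n+k$ changes the sum in~\eqref{eqn:goal} by at most $2k$.
Averaging over $k<K$, we get
\begin{equation}\label{eqn:shift}
\Biggl\lvert\sum_{N\leq n<N'}F(n)\Biggr\rvert\leq2K+\sum_{N\leq n<2N}V(n),
\qquad\text{where}\quad
V(n)=\Biggl\lvert\frac1K\sum_{k<K}F(n+k)\Biggr\rvert.
\end{equation}

\subsection{Linear approximation}
Let $\mu$ be Lebesgue measure on $\Omega=[0,D)\times[0,Q)$, normalized so that $\mu(\Omega)=1$, and let $\norm{\cdot}_2$ be the norm of $L^2(\mu)$.
We are going to compare $V(n)$ with the function
\[\Phi(\alpha,\beta)=\frac1K\sum_{k<K}\prod_{\ell\in A}\tau\bigl((k+\ell)\alpha+\beta\bigr)\]
on the box
\[R_n=\bigl\{(\alpha,\beta)\in\Omega:\alpha\in f'(n)+[0,\delta),\ \beta\in f(n)+[0,\delta)+Q\dZ\bigr\}.\]
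Let $E$ be the set of $(\alpha,\beta)\in\Omega$ such that $\beta\geq Q-2KD$, or $\norm{k\alpha+\beta}\leq2K^{-2}$ for some $k<2K$.
Integrating over $\beta$ first, we see that
\[\mu(E)\leq 2KD/Q+2K\cdot4K^{-2}=10/K.\]
We claim that for $N\leq n<2N$ we have
\begin{equation}\label{eqn:pointwise}
V(n)\leq\abs{\Phi}+\one_E\qquad\text{on }R_n.
\end{equation}
This is trivial on $E$, so let $(\alpha,\beta)\in R_n\setminus E$.
Choose $j\in\dN$ such that $jQ+\beta\in f(n)+[0,\delta)$.
For $k<2K$, both $f(n+k)$ and $jQ+k\alpha+\beta$ lie in the interval
\[f(n)+kf'(n)+[0,2K^{-2}],\]
the former by Taylor's theorem and~\eqref{eqn:sizes}, the latter because $(k+1)\delta\leq2K^{-2}$.
Since $\norm{k\alpha+\beta}>2K^{-2}$, the two numbers have the same integer part.
Since also $k\alpha+\beta<Q$, Lemma~\ref{lem:digits}(i) yields
\[\tau(f(n+k))=\tau(j)\,\tau(k\alpha+\beta)\qquad\text{for }k<2K.\]
The sign $\tau(j)$ does not depend on $k$, and $L\leq K$.
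Hence $V(n)=\abs{\Phi(\alpha,\beta)}$, which proves~\eqref{eqn:pointwise}.

\subsection{Passing to the whole rectangle}
Set $W=\sum_{N\leq n<2N}\one_{R_n}$.
Each of these boxes has measure
\[\gamma=\frac{\delta^2}{DQ}=\frac1{K^8D^2}\gg\frac1N.\]
If $R_n$ and $R_{n'}$ intersect, then~\eqref{eqn:close} holds.
As $\delta^2N^{3-c}/Q\asymp\gamma N^2$, Proposition~\ref{prp:spacing} gives
\[\norm{W}_2^2=\sum_{N\leq n,n'<2N}\mu(R_n\cap R_{n'})\ll\gamma\bigl(N+\gamma N^2\bigr)\ll(\gamma N)^2.\]
We integrate~\eqref{eqn:pointwise} over $R_n$, sum over $n$ and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{eqn:transfer}
\sum_{N\leq n<2N}V(n)\leq\frac1\gamma\int_\Omega W\cdot\bigl(\abs{\Phi}+\one_E\bigr)\dd\mu
\ll N\bigl(\norm{\Phi}_2+K^{-1/2}\bigr).
\end{equation}

\subsection{The mean square}
We have $\norm{\Phi}_2^2=K^{-2}\sum_{k,k'<K}I(k,k')$, where
\[I(k,k')=\int_\Omega\prod_{\ell\in A}\tau\bigl((k+\ell)\alpha+\beta\bigr)\,\tau\bigl((k'+\ell)\alpha+\beta\bigr)\dd\mu.\]
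The terms with $k=k'$ contribute $1/K$.
For the others we may assume by symmetry that $k<k'$.
List the numbers $k+\ell$ and $k'+\ell$, for $\ell\in A$, with multiplicity as $k_0,\ldots,k_m$, starting with $k_0=k+\min A$.
Then $k_i>k_0$ for $i\geq1$, and $m=2\abs{A}-1$ satisfies $64m\leq q$.
Writing $\beta=b+uD+\xi$, we obtain
\[
I(k,k')=\frac1{K^2}\sum_{u<K^2}\int_0^1\Biggl(\frac1{D^2}\int_0^D\sum_{b<D}\prod_{i=0}^m\tau(b+k_i\alpha+uD+\xi)\dd\alpha\Biggr)\dd\xi.
\]
Proposition~\ref{prp:correlation} shows that $\abs{I(k,k')}\leq(1-1/q)^\lambda\leq D^{-1/(q\log q)}$, and therefore
\[\norm{\Phi}_2^2\leq K^{-1}+D^{-1/(q\log q)}.\]
Together with~\eqref{eqn:shift} and~\eqref{eqn:transfer}, this gives
\[\sum_{N\leq n<N'}F(n)\ll K+NK^{-1/2}+ND^{-1/(2q\log q)}.\]
Since $K\asymp N^{(3-2c)/8}$, $D\asymp N^{c-1}$ and $q<256L$, the right hand side is $O(N^{1-\eta})$.
This proves~\eqref{eqn:goal} and thus Theorem~\ref{thm:main}.\qed

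\section{Proof of Proposition~\ref{prp:spacing}}\label{sec:spacing}
On $[N,2N]$ we have $1<f'\ll N^{c-1}$ and $f''\gg N^{c-2}$.
The first condition in~\eqref{eqn:close} therefore implies that $d=n'-n$ satisfies $1\leq d\leq H$, where $H=C_1\delta N^{2-c}$ for some $C_1=C_1(c)$.
Fix such a $d$ and set $\Delta(x)=f(x+d)-f(x)$ for $N\leq x\leq2N-d$.
By the Mean Value Theorem,
\[1<\Delta(x)\ll dN^{c-1}\qquad\text{and}\qquad\Delta'(x)\gg dN^{c-2}.\]

The second condition in~\eqref{eqn:close} says that $\abs{\Delta(n)-jQ}\leq\delta$ for some $j\in\dZ$.
Since $\delta\leq1<\Delta(n)$, we have $0<jQ<2\Delta(n)$.
As $j$ is positive, it can take only $O(dN^{c-1}/Q)$ values, even when this quantity is less than $1$.
For each $j$, the lower bound on $\Delta'$ confines $n$ to an interval of length $O(H/d)$.
This interval contains $O(H/d)$ integers, because $H/d\geq1$.
The total number of pairs is thus
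\[\ll\sum_{1\leq d\leq H}\frac{dN^{c-1}}Q\cdot\frac Hd\leq\frac{H^2N^{c-1}}Q\ll\frac{\delta^2N^{3-c}}Q,\]
as claimed.\qed

\section{Proof of Proposition~\ref{prp:correlation}}\label{sec:correlation}
Set $p=q/8$ and $\theta=1-2/q$, so that $p\geq8m$.
For a vector $x=(x_0,\ldots,x_m)$ of nonnegative real numbers, define
\[S_\lambda(x)=\frac1{q^\lambda}\sum_{b<q^\lambda}\prod_{i=0}^m\tau(b+x_i).\]
We say that a position $j\in\dN$ is \emph{good} for $x$ if
\begin{equation}\label{eqn:good}
\floor{(x_i-x_0)/q^j}\not\equiv0,-1\bmod p
\end{equation}
for all $i\in\{1,\ldots,m\}$.

\begin{lem}\label{lem:good}
If exactly $g$ of the positions $0,\ldots,\lambda-1$ are good for $x$, then $\abs{S_\lambda(x)}\leq\theta^g$.
\end{lem}
\begin{proof}
We use induction on $\lambda$, the case $\lambda=0$ being trivial.
For $\lambda\geq1$ we have
\[
S_\lambda(x)=\frac1q\sum_{e<q}T_e,\qquad\text{where}\quad
T_e=\frac1{q^{\lambda-1}}\sum_{b<q^{\lambda-1}}\prod_{i=0}^m\tau(qb+e+x_i).
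\]
By Lemma~\ref{lem:digits}(i), $T_e=\pm S_{\lambda-1}(x')$, where $x_i'=(x_i+e)/q$.
Since $x_i'-x_0'=(x_i-x_0)/q$, a position $j$ is good for $x'$ if and only if $j+1$ is good for $x$.

If $0$ is not good for $x$, the induction hypothesis gives $\abs{T_e}\leq\theta^g$ for all $e$, and we are done.
If $0$ is good, it gives $\abs{T_e}\leq\theta^{g-1}$.
In this case $\floor{x_i}-\floor{x_0}$, which equals $\floor{x_i-x_0}$ or $\floor{x_i-x_0}+1$, is not divisible by $p$ for any $i\geq1$.
By Lemma~\ref{lem:cancel} there is an $e\in\{1,\ldots,q/2\}$ such that $T_e=-T_{e-1}$.
Only $q-2$ terms remain, so $\abs{S_\lambda(x)}\leq(1-2/q)\theta^{g-1}=\theta^g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:correlation}]
Let $\alpha$ be uniformly distributed in $[0,q^\lambda)$ and set $x_i=k_i\alpha+\beta$.
We have to bound the expected value $\mathbb E\abs{S_\lambda(x)}$.
For $1\leq i\leq m$, let $Z_i$ be the number of $j<\lambda$ at which~\eqref{eqn:good} fails for this $i$.
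At least $\lambda-Z_1-\cdots-Z_m$ positions $j<\lambda$ are good.
Lemma~\ref{lem:good} and the inequality of arithmetic and geometric means give
\begin{equation}\label{eqn:amgm}
\abs{S_\lambda(x)}\leq\theta^\lambda\prod_{i=1}^m\theta^{-Z_i}\leq\frac{\theta^\lambda}m\sum_{i=1}^m\theta^{-mZ_i}.
\end{equation}

Fix $i\geq1$.
Since $k_i-k_0$ is a positive integer, $x_i-x_0=(k_i-k_0)\alpha$ is uniformly distributed modulo $q^\lambda$.
Its base-$q$ digits at the positions $0,\ldots,\lambda-1$ are therefore independent and uniformly distributed, and each of them violates~\eqref{eqn:good} with probability $2/p$.
From $\theta^m\geq1-2m/q\geq1/2$ we get $\theta^{-m}-1\leq4m/q$, and hence
\[
\mathbb E\,\theta^{-mZ_i}=\Bigl(1+\frac2p\bigl(\theta^{-m}-1\bigr)\Bigr)^\lambda
\leq\Bigl(1+\frac{8m}{pq}\Bigr)^\lambda\leq\Bigl(1+\frac1q\Bigr)^\lambda.
\]
Taking expectations in~\eqref{eqn:amgm}, we conclude that
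\[\mathbb E\abs{S_\lambda(x)}\leq\Bigl(1-\frac2q\Bigr)^\lambda\Bigl(1+\frac1q\Bigr)^\lambda\leq\Bigl(1-\frac1q\Bigr)^\lambda.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS2003}
{\sc J.-P. Allouche and J.~Shallit}, {\em Automatic sequences}, Cambridge University Press, Cambridge, 2003.

\bibitem{BC2024}
{\sc M.~Baake and M.~Coons}, {\em Correlations of the Thue--Morse sequence}, Indag. Math., 35 (2024), pp.~914--930.

\bibitem{B62}
{\sc D.~A. Burgess}, {\em On character sums and primitive roots}, Proc. London Math. Soc. (3), 12 (1962), pp.~179--192.

\bibitem{DDM2012}
{\sc J.-M. Deshouillers, M.~Drmota, and J.~F. Morgenbesser}, {\em Subsequences of automatic sequences indexed by $\lfloor n^c\rfloor$ and correlations}, J. Number Theory, 132 (2012), pp.~1837--1866.

\bibitem{DMR2019}
{\sc M.~Drmota, C.~Mauduit, and J.~Rivat}, {\em Normality along squares}, J. Eur. Math. Soc., 21 (2019), pp.~507--548.

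\bibitem{IK2004}
{\sc H.~Iwaniec and E.~Kowalski}, {\em Analytic number theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{K2019}
{\sc J.~Konieczny}, {\em Gowers norms for the Thue--Morse and Rudin--Shapiro sequences}, Ann. Inst. Fourier, 69 (2019), pp.~1897--1913.

\bibitem{M27}
{\sc K.~Mahler}, {\em The spectrum of an array and its application to the study of the translation properties of a simple class of arithmetical functions. II}, J. Math. and Phys., 6 (1927), pp.~158--163.

\bibitem{MR2005}
{\sc C.~Mauduit and J.~Rivat}, {\em Propri\'et\'es $q$-multiplicatives de la suite $\lfloor n^c\rfloor$, $c>1$}, Acta Arith., 118 (2005), pp.~187--203.

\bibitem{MR2009}
{\sc C.~Mauduit and J.~Rivat}, {\em La somme des chiffres des carr\'es}, Acta Math., 203 (2009), pp.~107--148.

\bibitem{MS2017}
{\sc C.~M\"ullner and L.~Spiegelhofer}, {\em Normality of the Thue--Morse sequence along Piatetski-Shapiro sequences, II}, Israel J. Math., 220 (2017), pp.~691--738. Numbering as in arXiv:1511.01671.

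\bibitem{S2014}
{\sc L.~Spiegelhofer}, {\em Piatetski-Shapiro sequences via Beatty sequences}, Acta Arith., 166 (2014), pp.~201--229.

\bibitem{S2015}
{\sc L.~Spiegelhofer}, {\em Normality of the Thue--Morse sequence along Piatetski-Shapiro sequences}, Q. J. Math., 66 (2015), pp.~1127--1138.

\bibitem{S2020}
{\sc L.~Spiegelhofer}, {\em The level of distribution of the Thue--Morse sequence}, Compos. Math., 156 (2020), pp.~2560--2587.

\end{thebibliography}
\end{document}
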